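\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\ld}{\mathtt{d}}

\title[Elementary obstructions to coarse universality]{Elementary obstructions to coarse universality for finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tucker-Drob showed that, given countably many bounded-degree graphs with finitely cobounded coarse quasi-actions, some finitely generated group coarsely embeds into none of them.
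We give a short, self-contained proof.
It also shows that connected targets need no quasi-action.

The obstruction graphs are subdivided paths with greedily chosen chords.
They are labeled by a union bound and embedded in a four-generator group by Euler's formula.
Neither the Linial--Simkin enumeration, nor Osajda's labeling theorem, nor the isometric embedding theorem of graphical small cancellation is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A quasi-isometry class of finitely generated groups is \emph{universal} if each finitely generated group is a subgroup of one of its members.
A Cayley graph is \emph{universal} if each finitely generated group is a subgroup of some group having that unlabeled Cayley graph.
Thomas \cite{Thomas} conjectured that neither object exists.
Tucker-Drob confirmed this by proving the following theorem, whose terms are recalled in Section~\ref{sec:prelim}.

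\begin{theorem}[{\cite[Theorem~1.1]{TD}}]\label{thm:main}
Suppose that each of the bounded-degree graphs $\Lambda_1,\Lambda_2,\dots$ carries a finitely cobounded coarse quasi-action of a group.
Then some finitely generated group has no coarse embedding into any of them.
\end{theorem}

We give an elementary proof, by way of a stronger statement.

\begin{theorem}\label{thm:regular}
For any connected bounded-degree graphs $\Lambda_1,\Lambda_2,\dots$, there is a group on four generators whose Cayley graph has no regular map into any of them.
\end{theorem}

The two main applications in \cite{TD} follow directly from Theorem~\ref{thm:regular}; see Section~\ref{sec:consequences}.

\begin{corollary}[\cite{TD}]\label{cor:thomas}
Universal quasi-isometry classes and universal Cayley graphs do not exist.
\end{corollary}

\begin{corollary}[\cite{TD}]\label{cor:lcsc}
Given countably many locally compact second countable groups, each with a proper left-invariant compatible metric, some finitely generated group coarsely embeds into none of them.
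\end{corollary}

We keep the general plan of \cite{TD}: find by counting a finite graph that does not fit into a given target, diagonalize, and place all the resulting graphs in one group.
In \cite{TD} this plan rests on three substantial results.
The first is Linial and Simkin's count of regular graphs of logarithmic girth \cite{LinialSimkin}.
The second is Osajda's labeling theorem \cite{Osajda}, in a variant extracted from the proof by Esperet and Giocanti \cite{EsperetGiocanti}.
The third is the isometric embedding theorem for graphical small cancellation \cite{Gromov,Ollivier,Gruber}.

The main simplification is that the counting argument has enough slack to survive subdivision.
Take a path with $4n$ vertices, add $n$ chords, and subdivide every edge into $m$ edges.
There are at least $n^n$ ways to choose the chords, while a rooted target of degree $\Delta$ accommodates at most $\Delta^{5mn}$ of them.
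So $m$ can be a small constant multiple of $\log n$.
Each subdivided edge then has room for about $m$ random bits, and a \emph{bounded} number of consecutive subdivided edges suffices to identify a position in the graph.
Small cancellation therefore requires only that the girth before subdivision exceed a constant depending on $\Delta$.
A greedy choice of chords achieves this (Proposition~\ref{prop:obstruction}), and the labeling comes from a union bound (Lemma~\ref{lem:random}).
The graphs need only inject into the group, which we prove directly (Theorem~\ref{thm:embedding}).

A second simplification is to root every obstruction graph at the identity, and to include the image of the identity among the data over which we diagonalize.
This is what removes the quasi-action from Theorem~\ref{thm:regular}.

\medskip

\noindent{\bf Attribution.}
Before \cite{TD}, Bonnet, Geniet, Tessera and Thomass\'e \cite{BGTT} combined counting with Osajda's theorem to obtain a group of infinite twin-width.
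An exponential bound for subgraphs of Cayley graphs, and a logarithmic threshold for subdivisions in the setting of twin-width, appear in \cite{BGKTW}.
Petrunin \cite[\S15]{Petrunin} proved an analogue of Theorem~\ref{thm:regular} for one target, with a graph of degree at most three in place of the group.
Our choice of chords is a truncated form of the greedy process studied in \cite{LinialSimkin}.
Random labelings of subdivided graphs go back to Gromov \cite{Gromov} and Ollivier--Wise \cite{OllivierWise}.
Theorem~\ref{thm:embedding} is known \cite{Gromov,Ollivier,Gruber}, and our proof is a version of the usual diagram argument.
None of these works is needed to read the proofs below.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, and vertices in different components are at distance $\infty$.
An \emph{embedding} of graphs is an injection on vertices that sends edges to edges; its image need not be an induced subgraph.
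A \emph{rooted embedding} also sends root to root.
Finitely generated groups are identified with their Cayley graphs, rooted at the identity.

Each edge gives two directed edges $e$ and $\bar e$.
A \emph{path} is a sequence of directed edges, each starting where the previous one ends, with repetitions allowed.
It is \emph{reduced} if it has no subpath $e\bar e$.

\subsection{Regular maps and rooted embeddings}

A map $f$ is a \emph{coarse embedding} if
\[
\rho_-(d(x,x'))\leq d(f(x),f(x'))\leq\rho_+(d(x,x'))\qquad\text{for all }x,x',
\]
where $\rho_\pm:[0,\infty)\to[0,\infty)$ are nondecreasing and $\rho_-$ is unbounded.
A map between vertex sets of graphs is \emph{regular} if, for some integers $L,M\geq1$, it sends adjacent vertices to vertices at distance at most $L$ and its fibers have at most $M$ elements.

The two reductions in this section use devices from the proof of \cite[Lemma~3.2]{TD}.

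\begin{lemma}\label{lem:thicken}
For each connected bounded-degree graph $\Lambda$ there is a countable family of rooted bounded-degree graphs with the following property: a rooted graph with a regular map into $\Lambda$ has a rooted embedding into some member of the family.
\end{lemma}

\begin{proof}
For integers $L,M\geq1$, form the graph on $V(\Lambda)\times\{1,\dots,M\}$ in which distinct vertices $(v,i)$ and $(v',i')$ are adjacent when $d(v,v')\leq L$.
It is countable and has bounded degree.
Numbering the points in each fiber turns a regular map with constants $L,M$ into an embedding into this graph.
Take all these graphs, with all choices of root.
\end{proof}

\subsection{Removing the quasi-action}

A \emph{coarse quasi-action} of a group $G$ on a graph $\Lambda$ consists of maps $\sigma_\gamma:V(\Lambda)\to V(\Lambda)$, for $\gamma\in G$, such that
\[
d(\sigma_\gamma x,\sigma_\gamma y)\leq\omega(d(x,y)),\qquad
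d(\sigma_1x,x)\leq C,\qquad
d(\sigma_\gamma\sigma_\delta x,\sigma_{\gamma\delta}x)\leq C
\]
for all $x,y,\gamma,\delta$.
Here $C<\infty$, and $\omega:[0,\infty]\to[0,\infty]$ is nondecreasing and finite exactly at finite arguments.
In particular, $\sigma_\gamma\sigma_{\gamma^{-1}}$ moves each vertex by at most $2C$.
The quasi-action is \emph{finitely cobounded} if there are a finite set $Z$ of vertices and $R<\infty$ such that each vertex is within distance $R$ of some $\sigma_\gamma z$ with $z\in Z$.

\begin{lemma}\label{lem:components}
In this situation, a finitely generated group $K$ that coarsely embeds into $\Lambda$ has a regular map into a component of $\Lambda$ that meets $Z$.
\end{lemma}

\begin{proof}
Let $f$ be the coarse embedding.
Choose $\gamma\in G$ and $z\in Z$ with $d(f(1),\sigma_\gamma z)\leq R$, and put $h=\sigma_{\gamma^{-1}}\circ f$.
Then $d(h(1),z)\leq\omega(R)+2C$, and $h$ sends adjacent vertices to vertices at distance at most $\omega(\rho_+(1))$.
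So $h$ takes values in the component of $z$.
If $h(x)=h(x')$, then $f(x)$ and $f(x')$ are both within $2C$ of $\sigma_\gamma h(x)$, so $\rho_-(d(x,x'))\leq4C$.
The fibers of $h$ thus have bounded diameter in $K$, and hence bounded size.
\end{proof}

\section{Obstruction graphs via greedy chords}

A \emph{chorded path of order $n$} is a graph $X_\pi$ on vertices $v_1,\dots,v_{4n}$, given by an injection $\pi:\{1,\dots,n\}\to\{n+1,\dots,4n\}$.
Its edges are the \emph{spine edges} $v_jv_{j+1}$ and the \emph{chords} $v_iv_{\pi(i)}$.
Its root is $v_1$, its edges are oriented toward the larger index, and its degrees are at most $3$.

For a chorded path $X$, let $X^{(m)}$ be the graph obtained by replacing each edge with a path of length $m$, called a \emph{segment}.

\begin{proposition}\label{prop:obstruction}
Let $Y$ be a rooted graph with degrees at most $\Delta$, and let $\Delta,g,m,n\geq2$ be integers with
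\begin{equation}\label{eq:large}
n>3^g\qquad\text{and}\qquad n>\Delta^{5m}.
\end{equation}
Then there is a chorded path $X$ of order $n$ and girth greater than $g$ such that $X^{(m)}$ has no rooted embedding into $Y$.
\end{proposition}

\begin{proof}
Start with the spine and choose $\pi(1),\dots,\pi(n)$ in turn, taking $v_{\pi(i)}$ at distance at least $g$ from $v_i$ in the graph built so far.
This creates no cycle of length at most $g$.
Of the $3n$ candidates for $\pi(i)$, fewer than $n$ are already used and fewer than $3^g<n$ are too close to $v_i$.
So at least $n^n$ injections $\pi$ give girth greater than $g$.

Given a rooted embedding $f:X_\pi^{(m)}\to Y$, list the images of the $5n-1$ segments: first those of the spine in order, then the chords starting at $v_1,\dots,v_n$.
Each entry is a path of length $m$ in $Y$.
The first starts at the root, and the starting vertex of every other entry is determined by the earlier entries.
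Hence at most $\Delta^{5mn}<n^n$ lists occur as $\pi$ and $f$ vary.
A list records every $f(v_j)$ and every $f(v_{\pi(i)})$, so it determines $\pi$, because $f$ is injective.
Thus one of our injections $\pi$ admits no such $f$.
\end{proof}

\section{A labeling lemma for subdivided graphs}

A \emph{labeling} of a graph by a set $S$ gives each directed edge a letter $\ell(e)\in S\sqcup S^{-1}$, with $\ell(\bar e)=\ell(e)^{-1}$.
The label $\ell(p)$ of a path $p$ is the word formed by its letters.
We call the labeling \emph{reduced} if the edges leaving any one vertex have different letters.
In that case, two paths with the same label that agree at one position are equal.

\begin{definition}
A \emph{piece} is a nonempty reduced path whose label is also the label of a different path.
A reduced labeling satisfies $C(6)$ if no nonempty reduced closed path is a concatenation of five or fewer pieces.
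\end{definition}

Let $S=\{\la,\lb,\lc,\ld\}$, let $X$ be a chorded path, and let $m\geq3$.
Choose a word $w_e=w_{\bar e}\in\{\lc,\ld\}^{m-2}$ for each edge $e$ of $X$.
Label the segment of $e$, in the direction of its orientation, by
\[
\la\,w_e\,\la\quad\text{if $e$ is a spine edge},\qquad\qquad
\lb\,w_e\,\lb\quad\text{if $e$ is a chord}.
\]
Each vertex has at most one incoming and one outgoing edge with each letter of $S$, so this labeling of $X^{(m)}$ is reduced.
The label of a path in $X$ means the label of its subdivision.
Call the labeling \emph{$k$-separating} if distinct reduced paths of length $k$ in $X$ have distinct labels.

\begin{lemma}\label{lem:random}
Let $k$ be a positive multiple of $3$, and let $X$ be a chorded path of order $n$ and girth greater than $k$.
If
\begin{equation}\label{eq:union}
(4n\cdot3^k)^2<2^{(m-2)k/3},
\end{equation}
then $X^{(m)}$ has a $k$-separating labeling.
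\end{lemma}

\begin{proof}
Choose the words $w_e$ independently and uniformly at random.
There are at most $4n\cdot3^k$ reduced paths of length $k$ in $X$.
So it suffices to show that two distinct such paths, $e_1\cdots e_k$ and $e'_1\cdots e'_k$, receive the same label with probability at most $2^{-(m-2)k/3}$.

We may assume that their labels agree for some choice of words.
Then $e'_i\neq e_i$ for each $i$, since the labeling is reduced.
Also $e'_i\neq\bar e_i$, since the letters of a segment and of its reverse have opposite signs.
Equality of the labels therefore imposes $k$ equations $w_{e_i}=w_{e'_i}$, each between two different variables.
By the girth assumption neither path uses an edge twice, so each equation shares a variable with at most two others.
We can therefore select $k/3$ equations with no variables in common.
These hold independently, each with probability $2^{-(m-2)}$.
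\end{proof}

\begin{lemma}\label{lem:C6}
For $j\geq1$, let $X_j$ be a chorded path of girth greater than $5(k_j+1)$, and give $\Theta_j=X_j^{(m_j)}$ a $k_j$-separating labeling.
If the $m_j$ are distinct, then $\Theta=\bigsqcup_j\Theta_j$ satisfies $C(6)$.
\end{lemma}

\begin{proof}
Let $p$ be a reduced path in $\Theta_j$ of length at least $(k_j+1)m_j$, and let $p'$ be a path in $\Theta$ with the same label.
This label is a reduced word, so $p'$ is reduced.
The path $p$ runs through $k_j$ consecutive whole segments.
A word $(\la w\la)^{\pm1}$ or $(\lb w\lb)^{\pm1}$, with $w$ a nonempty word in $\lc,\ld$, can be read only along a whole segment.
So the corresponding part of $p'$ also consists of $k_j$ whole segments of length $m_j$.
It lies in $\Theta_j$ because the segment lengths are distinct, and it equals that part of $p$ because the labeling is $k_j$-separating.
Hence $p'=p$.

Pieces in $\Theta_j$ are therefore shorter than $(k_j+1)m_j$.
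A nonempty reduced closed path in $\Theta_j$ contains a cycle, so it is longer than $5(k_j+1)m_j$.
\end{proof}

\section{Realization in a four-generator group}

\subsection{Embedding theorem}

We argue with pictures, the planar duals of van Kampen diagrams (see \cite{Rourke}).

\begin{theorem}\label{thm:embedding}
Let $\Theta$ be a graph with a $C(6)$ labeling by $S$, and let
\[
K=\langle S\mid \ell(q),\ q\text{ a closed path in }\Theta\rangle .
\]
Then each component of $\Theta$, with any choice of root, has a rooted embedding into $\Cay(K,S)$.
\end{theorem}

\begin{proof}
Send each vertex to the element of $K$ read along a path to it from the root.
The relators make this well defined, and the images of adjacent vertices differ by a generator.
It remains to prove injectivity.
Suppose that some path $p$ is not closed, but $\ell(p)=1$ in $K$.

A \emph{picture} consists of finitely many disjoint closed discs in the sphere and finitely many disjoint arcs, each meeting the discs exactly in its two ends.
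Every end is marked with a directed edge of $\Theta$.
One disc is \emph{special} and has a base point on its boundary, away from the ends; the other discs are \emph{ordinary}.
We require that:
\begin{itemize}
\item the marks at the two ends of an arc have inverse letters;
\item the marks around an ordinary disc, read clockwise, form a closed path (possibly empty);
\item the marks around the special disc, read clockwise from the base point, form a path that is not closed.
\end{itemize}
A \emph{corner} is an interval of the boundary of a disc between consecutive ends.
The \emph{base corner} is the one containing the base point.

\smallskip
\noindent\emph{Step 1: a picture exists.}
There are words $u_i$ and closed paths $q_i$ such that $\ell(p)\prod_iu_i\ell(q_i)u_i^{-1}$ freely reduces to the empty word.
Write this word along a horizontal line, and join the canceling pairs of letters by disjoint arcs above the line.
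Below the line, attach the special disc along the block $\ell(p)$ and an ordinary disc along each block $\ell(q_i)$, marking the ends by the edges of these paths.
Join corresponding letters of $u_i$ and $u_i^{-1}$ by nested arcs passing under the $i$th ordinary disc.
Discard any closed curves.
Each remaining curve consists of an odd number of arcs, each joining inverse letters, so we have a picture.

\smallskip
\noindent\emph{Step 2: a minimal picture.}
Take a picture with as few arcs as possible, and delete everything not connected to the special disc.
It has two properties.
\begin{enumerate}[label=(\alph*)]
\item \emph{No corner other than the base corner lies between marks $e$ and $\bar e$.}
Otherwise, detach these two ends from the disc and join them to each other, discarding the curve if it closes up.
This gives a picture with fewer arcs.
\item \emph{No arc has its ends marked $e$ and $\bar e$.}
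If such an arc joins two different discs, we may assume that they read $uev$ and $\bar ew$, with the second disc ordinary.
Thicken the arc to merge them into one disc, which reads $uwv$.
If the arc joins a disc to itself, we may assume that the disc reads $uev\bar ew$.
Erase the arc and cut the disc in two between its ends.
The parts read $uw$ and the closed path $v$.
In either case the modified path keeps its endpoints, so we get a picture with fewer arcs.
\end{enumerate}

\smallskip
\noindent\emph{Step 3: Euler's formula.}
View the picture as a connected plane multigraph with $V$ discs as vertices, $E\geq1$ arcs as edges, and $F$ faces.
It has $2E$ corners, each on one face.
Call a face \emph{thin} if it has exactly two corners and neither is the base corner.
Call all other faces, and their corners, \emph{thick}.
If there are $F'$ thick faces and $T$ thick corners, then $2E=T+2(F-F')$.
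Euler's formula $V-E+F=2$ becomes
\begin{equation}\label{eq:euler}
V+F'-T/2=2.
\end{equation}

Suppose that a face has just one corner, and that it is not the base corner.
The marks $e,e'$ on either side of it are the two ends of one arc.
So $e'$ starts where $e$ ends and has letter $\ell(e)^{-1}$.
As the labeling is reduced, $e'=\bar e$, contrary to (a).
Thus every thick face has at least three corners, except possibly the face at the base corner, and
\begin{equation}\label{eq:faces}
T\geq3F'-2.
\end{equation}

An ordinary disc reads a nonempty closed path, which is reduced by (a).
Cut this path at the thick corners of the disc, or at one arbitrary corner if none is thick.
We claim that each resulting part $e_1\cdots e_r$ is a piece.
Let $e'_i$ be the mark at the other end of the arc at $e_i$.
The corner between $e_i$ and $e_{i+1}$ lies on a thin face.
At the other corner of that face, which is not the base corner, $e'_{i+1}$ is followed by $e'_i$.
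Hence $e'_r\cdots e'_1$ is a path.
Its reverse has the same label as $e_1\cdots e_r$, and differs from $e_1\cdots e_r$ by (b).
This proves the claim.
By $C(6)$, every ordinary disc has at least six thick corners.
The base corner is also thick, so
\begin{equation}\label{eq:discs}
T\geq6(V-1)+1.
\end{equation}
Substituting \eqref{eq:faces} and \eqref{eq:discs} into \eqref{eq:euler} gives the contradiction
\[
2\leq\frac{T+5}{6}+\frac{T+2}{3}-\frac T2=\frac32.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:regular}}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Apply Lemma~\ref{lem:thicken} to every $\Lambda_i$, and enumerate all the resulting rooted graphs as $Y_1,Y_2,\dots$.
It suffices to find a four-generator group with no rooted embedding into any $Y_j$.

Treat $j=1,2,\dots$ in turn.
Let $\Delta\geq2$ be an integer bounding the degrees of $Y_j$.
Choose a multiple $k$ of $3$ with $2^{k/3}>\Delta^{12}$, and put
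\[
g=5(k+1),\qquad n=\Delta^{6m}.
\]
For all large $m$, both \eqref{eq:large} and \eqref{eq:union} hold; the latter reads
\[
16\cdot9^k\,(\Delta^{12})^m<2^{-2k/3}\,(2^{k/3})^m.
\]
Fix such an $m=m_j\geq3$, larger than all those chosen earlier.
Proposition~\ref{prop:obstruction} gives a chorded path $X_j$ of girth greater than $5(k+1)$ such that $\Theta_j=X_j^{(m_j)}$ has no rooted embedding into $Y_j$.
Lemma~\ref{lem:random} gives $\Theta_j$ a $k$-separating labeling.

By Lemma~\ref{lem:C6}, the union $\bigsqcup_j\Theta_j$ satisfies $C(6)$.
By Theorem~\ref{thm:embedding}, it defines a group $K$, generated by $S=\{\la,\lb,\lc,\ld\}$, such that every $\Theta_j$ has a rooted embedding into $\Cay(K,S)$.
Hence $\Cay(K,S)$ has no rooted embedding into any $Y_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $i$, let $Z_i$ be a finite set witnessing that the quasi-action on $\Lambda_i$ is finitely cobounded.
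Apply Theorem~\ref{thm:regular} to the components of $\Lambda_i$ that meet $Z_i$, for all $i$ together.
By Lemma~\ref{lem:components}, the resulting group coarsely embeds into no $\Lambda_i$.
\end{proof}

\section{Consequences}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:thomas}]
Let $G$ be a finitely generated group.
Theorem~\ref{thm:regular} gives a finitely generated group $K$ with no regular map into $G$.
Subgroup inclusions and quasi-isometries between finitely generated groups are regular, and so are their compositions.
Hence $K$ is not a subgroup of any finitely generated group quasi-isometric to $G$.
So neither the quasi-isometry class of $G$ nor any Cayley graph of $G$ is universal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lcsc}]
Let $G$ be one of the groups, and let $N\subseteq G$ be a maximal $1$-separated set.
For an integer $r\geq1$, let $N_r$ be the graph on $N$ that joins distinct points at distance at most $r$.
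The open balls of radius $1/2$ about the points of $N$ are disjoint and have the same positive left Haar measure, while balls of radius $r+1$ all have the same finite measure.
So $N_r$ has bounded degree, and $N$ is countable.

Given a coarse embedding of a finitely generated group into $G$, move each value by at most $1$ to a point of $N$.
The new map has fibers of bounded diameter, so it is a regular map into a component of $N_r$ once $r\geq\rho_+(1)+2$.
Now apply Theorem~\ref{thm:regular} to all components of all the graphs $N_r$, for all the given groups.
\end{proof}

\end{document}
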